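\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor={blue},citecolor=blue]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newcommand{\TS}{\textsc{Token Sliding}}
\newcommand{\WO}{\textsf{W[1]}}
\newcommand{\PPSPACE}{\textsf{PSPACE}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\collapse}{\textsf{NP}\subseteq\textsf{coNP}/\textsf{poly}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}

\title{Polynomial kernels for token sliding:\\ girth five and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial kernels for token sliding}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\TS\ asks whether one independent set of size $k$ can be turned into another by moving one token at a time along an edge, keeping the set independent throughout. Bartier, Bousquet, Hanna, Mouawad, and Siebertz proved that the problem is fixed-parameter tractable in $k$ on graphs of girth at least five. Their kernel has doubly exponential size, and they asked for a polynomial one. We give a polynomial kernel, and we need only assume that the graph has no $K_{3,q}$ subgraph, for some fixed $q$. We also show that, unless $\collapse$, there is no polynomial kernel on $3$-degenerate graphs. Under this assumption the two results give a full classification: for $2\le p\le q$, \TS\ has a polynomial kernel on $K_{p,q}$-free graphs if and only if $p\le 3$.
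\end{abstract}

\section{Introduction}
In a reconfiguration problem we are handed two solutions of a combinatorial problem, and we must decide whether a sequence of small changes leads from the first to the second through solutions only. Sliding puzzles and motion planning are the classical examples. The surveys~\cite{Heuvel,Nishimura} describe the area, and~\cite{survey} covers its parameterized side.

\paragraph*{Independent set reconfiguration.}
Think of an independent set of size $k$ as $k$ tokens on pairwise non-adjacent vertices. In \TS~\cite{HD} a step moves one token along an edge, while in \textsc{Token Jumping} it may move the token anywhere. Both problems are \PPSPACE-complete, even for maximum independent sets in graphs of bounded bandwidth~\cite{Wrochna}. We take $k$ as the parameter. A graph is \emph{$K_{p,q}$-free} if it has no $K_{p,q}$ subgraph, induced or not.

Kernels for \textsc{Token Jumping} are well developed. Extending work of Ito et al.~\cite{IKO} on $K_{3,q}$-free graphs, Bousquet, Mary, and Parreau~\cite{BMP} gave a polynomial kernel on $K_{q,q}$-free graphs for every fixed $q$. Its size was recently lowered to $O(k^{3q})$~\cite{BDP}. There are linear kernels on planar graphs~\cite{BC} and on graphs of bounded treewidth~\cite{BDP}.

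Sliding is harder to handle, because a free vertex is useless if no token can get to it. The problem is \WO-hard on bipartite graphs~\cite{girth}. It is \FPT\ on graphs of bounded degree, planar graphs, and chordal graphs of bounded clique number~\cite{galactic}. Suzuki et al.~\cite{STO} improved the exponential kernel for bounded degree and obtained a cubic one for induced subgraphs of grids. The work closest to ours is that of Bartier, Bousquet, Hanna, Mouawad, and Siebertz~\cite{five}. They reduce every instance of girth at least five to one with $2^{k^{O(k^3)}}$ vertices, and they ask whether a polynomial kernel exists. Bousquet and Cranston~\cite{BC} also point to polynomial kernels for sliding as an open direction.

\paragraph*{Our results.}
We answer the question of~\cite{five} and determine exactly which excluded bicliques give a polynomial kernel.
\begin{itemize}
\item For every fixed $q$, \TS\ has a polynomial kernel on $K_{3,q}$-free graphs, and it can be solved there in time $2^{O(k\log k)}+n^{O(1)}$ (\cref{thm:kernel}). The degree of the polynomial does not depend on $q$. This covers all graphs of girth at least five, all graphs without a $C_4$ subgraph, and all $2$-degenerate graphs.
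\item Unless $\collapse$, \TS\ has no polynomial kernel on $3$-degenerate graphs, and hence none on $K_{4,4}$-free graphs (\cref{thm:lower}).
\end{itemize}
The second result separates sliding from jumping, which has a polynomial kernel on these classes.

\paragraph*{Our methods.}
We build on the \emph{black holes} of Bartier, Bousquet, and Mouawad~\cite{galactic} and on the related absorption-projection property of~\cite{five}. In particular, we borrow the idea of absorbing a token as soon as it comes near a roomy part of the graph. Grouping vertices by their neighbors among the tokens goes back to~\cite{IKO}, and refining the groups by vertices with many neighbors in them goes back to~\cite{BMP}.

The exponential bounds in~\cite{five} come from the size and the number of types of the parts that cannot absorb tokens. We avoid both in three steps. First, we identify a weak condition under which a connected set, called a \emph{reservoir}, can absorb all tokens. The proof parks tokens at random places, but the algorithm is deterministic. Second, we show that every independent set has a canonical subset of tokens that can never reach a reservoir, and that the other tokens only need to be counted. Third, we show that these trapped tokens stay within a set of polynomial size and components that are each dominated by one vertex of that set. We replace those components by black holes that remember their dominating vertices.

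Our polynomial has a large degree, and we have not tried to optimize it. The best degree for graphs of girth five remains open.

\section{Preliminaries}

\paragraph*{Graphs.}
Graphs are finite and simple. We write $N(U)$ and $N[U]$ for the open and closed neighborhoods of a vertex set $U$, and $U+v$ for $U\cup\{v\}$. A set $U$ is \emph{connected} if $G[U]$ is. Two sets \emph{touch} if they intersect or are joined by an edge. A vertex \emph{dominates} a set if it is adjacent to all of its vertices. A \emph{$2$-packing} of $G[U]$ is a subset of $U$ whose vertices are pairwise at distance at least three in $G[U]$.

In \cref{sec:reduce,sec:algo} we fix $q\ge3$, and all graphs are $K_{3,q}$-free. A number or set is \emph{small} if its size is at most $c\,k^{d}$, where $c$ depends only on $q$ and $d$ is an absolute constant. For all vertex sets $A$ and $B$ the following hold.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
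\item Three distinct vertices have fewer than $q$ common neighbors.
\item At most $q|A|^3$ vertices have three or more neighbors in $A$.
\item At most $q^{1/3}|A||B|^{2/3}+2|B|$ pairs in $A\times B$ are adjacent.
\end{enumerate}
The last fact is the K\H{o}v\'ari--S\'os--Tur\'an bound. It follows from the inequality $\sum_{b\in B}\binom{|N(b)\cap A|}{3}\le q\binom{|A|}{3}$ by convexity.

\paragraph*{Reconfiguration.}
An instance is a tuple $(G,k,I_s,I_t)$, where $I_s$ and $I_t$ are independent sets of size $k$. A \emph{configuration} is an independent set of size at most $k$. Two configurations are \emph{equivalent}, written $S\sim S'$, if a sequence of slides through configurations leads from one to the other. The question is whether $I_s\sim I_t$. We often follow individual tokens along a sequence. A sequence remains valid if we reverse it, or if we drop some of its tokens.

\paragraph*{Kernels.}
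A \emph{polynomial compression} is a polynomial-time reduction to some language whose output has size polynomial in $k$. It is a \emph{polynomial kernel} if the output is an instance of the same problem on the same graph class.

\section{Reducing the graph}\label{sec:reduce}

\subsection{Bundles and reservoirs}

\begin{definition}
A \emph{leg} is a path in which one, two, or three vertices are designated as \emph{sites}. A \emph{bundle} is a family of pairwise vertex-disjoint legs such that
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item each vertex of $G$ dominates the set of sites of at most $q$ legs, and
\item if some vertices of the legs are not sites, then two distinct vertices of $G$ each dominate all of these vertices.
\end{enumerate}
\end{definition}

Every subfamily of a bundle is a bundle. For a sufficiently large constant $c$ depending on $q$, put
\[
\delta=\frac1{100k},\qquad m=ck^9,\qquad M=200k^3m,\qquad M'=4kM .
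\]
A \emph{reservoir} is a connected set that contains a bundle with at least $M$ legs.

\begin{lemma}\label{lem:touch}
Let $\LL$ and $\LL'$ be bundles with at least $m$ legs each, possibly equal, and mark one vertex in each leg of $\LL$. Draw $\Lambda\in\LL$ and $\Lambda'\in\LL'$ independently and uniformly. The marked vertex of $\Lambda$ touches $\Lambda'$ with probability at most $\delta/(24k^2)$.
\end{lemma}

\begin{proof}
The marked vertex lies on $\Lambda'$ with probability at most $1/m$. By (F3), it is adjacent to a site of $\Lambda'$ with probability $O(m^{-1/3})$. With probability at least $1-2/m$ it is neither of the two vertices in (B2) for $\LL'$, and then by (F1) it is adjacent to fewer than $q$ non-sites of $\LL'$. The total probability is $O(m^{-1/3})$, which suffices for large $c$.
\qed
\end{proof}

A \emph{$j$-sample} in $U$ consists of $j$ legs drawn independently, each uniformly from some bundle in $U$ with at least $m$ legs. Different legs may come from different bundles. A \emph{placement} on a family of legs puts one token on a site of each of some of these legs.

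\begin{lemma}\label{lem:sample}
Let $U$ be connected and take a $j$-sample in $U$ with $j\le2k$. Let $P$ be a $2$-packing of $G[U]$, with $|P|\le k$, that touches no leg of the bundles used. Regard each vertex of $P$ as a further leg with one site. With probability at least $1-\delta$, no site of one of these legs touches another of them, and any two placements with equally many tokens are equivalent in $G[U]$.
\end{lemma}

\begin{proof}
Call the sampled legs \emph{random} and the vertices of $P$ \emph{fixed}. For every two subsets of $U$, choose in advance a shortest path between them in $G[U]$, and call its first and last internal vertices its \emph{elbows}. By \cref{lem:touch}, with probability at least $1-\delta/2$ no site touches another leg. By (B1) and independence, with probability at least $1-18qk^3/m\ge1-\delta/2$ no elbow of the path between two legs dominates the sites of a third, random leg. Assume both events. A token can then walk freely along its leg while the other tokens are on sites.

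Call two legs \emph{joined} if, in every placement using exactly one of them, its token can be moved to the other while the remaining tokens stay on their legs. It suffices to show that the graph of joined pairs is connected, since indistinguishable tokens on a connected graph can be rearranged arbitrarily by moves to empty neighbors.

Split the legs into two nonempty parts. Choose $\Lambda$ in the first and $\Lambda'$ in the second at minimum distance $d$ in $G[U]$. Subject to this, choose as many of the two as possible to be fixed. If $d\le1$, they are joined. Otherwise, let $w_1,\dots,w_{d-1}$ be the internal vertices of their path. Suppose that a third leg $\Lambda''$, say in the first part, touches one of them. By the minimality of $d$, it contains none of them and is adjacent only to $w_1$. If $\Lambda''$ were fixed, then the pair $\Lambda'',\Lambda'$ would also be at distance $d$, so $\Lambda$ would be fixed too. This is impossible because $P$ is a $2$-packing. Hence $\Lambda''$ is random, and its token can move to a site not adjacent to $w_1$. Once this is done for all such legs, the path is free. So $\Lambda$ and $\Lambda'$ are joined.
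\qed
\end{proof}

Let $U$ be a reservoir and $j\le k$. A $j$-sample \emph{represents} an equivalence class of configurations of $G[U]$ if no site touches another leg and all placements with $j$ tokens lie in that class. By \cref{lem:sample}, two independent $j$-samples represent the same class with probability at least $1-\delta$. Applying this to two samples with the same distribution shows that some class is represented with probability at least $1-\delta$. Every other $j$-sample then represents this class with probability at least $1-2\delta$. We call its members \emph{typical in $U$}. Note that any single bundle in $U$ with at least $m$ legs determines the typical configurations.

\begin{lemma}\label{lem:typical}
Every subset of a typical configuration is typical. Moreover, let $U_1,\dots,U_r$ be pairwise non-touching reservoirs inside a connected set $U$, and let $A_i$ be typical in $U_i$, with at most $k$ tokens in total. Then $A_1\cup\dots\cup A_r$ is typical in $U$.
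\end{lemma}

\begin{proof}
Let $A$ be typical and $A'\subseteq A$. Choose an $|A|$-sample that satisfies \cref{lem:sample} and represents the typical class, and whose first $|A'|$ legs also represent the typical class. Move $A$ onto the sample and drop the tokens of $A\setminus A'$. The remaining tokens can be moved to the first $|A'|$ legs, so $A'$ is typical.

For the second statement, ignore the empty $A_i$ and take an $|A_i|$-sample in each $U_i$. With probability at least $1-2(k+1)\delta>0$, each sample represents the typical class of its $U_i$, and their union represents that of $U$.
\qed
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $U$ be a reservoir and $P$ a $2$-packing of $G[U]$. Take a $j$-sample in $U$ from bundles with at least $M$ legs each, where $|P|+j\le k$. With probability at least $1-5\delta$ the following holds: for every placement $A$ with $j$ tokens that does not touch $P$, the set $A\cup P$ is typical in $U$.
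\end{lemma}

\begin{proof}
Let $\LL_1,\dots,\LL_j$ be the bundles used, and let $\LL_0$ be any bundle in $U$ with at least $M$ legs. Discard the legs that meet $P$. Then, as long as some $p\in P$ touches at least one but fewer than $m$ remaining legs of some $\LL_i$, discard these legs from $\LL_i$. Each bundle loses at most $2km$ legs. So the sample avoids the discarded legs with probability at least $1-\delta$, and we condition on this.

Call $p\in P$ \emph{heavy} if it touches a remaining leg. It then touches at least $m$ legs of one bundle. Mark a neighbor of $p$ in each of these legs and draw one of them, $\Lambda_p$. For every other $p\in P$, draw $\Lambda_p$ from what remains of $\LL_0$. With probability at least $1-4\delta$, three things hold: no marked vertex of a drawn leg touches another drawn leg; \cref{lem:sample} holds for all drawn legs together with the non-heavy vertices of $P$; and the drawn legs represent the typical class.

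Start from $A\cup P$ and slide each heavy token $p$ to the marked vertex of $\Lambda_p$. This is legal because that vertex has no other neighbor in $P$. Then walk these tokens to sites of their legs. We now have a placement as in \cref{lem:sample}, and it is equivalent to a placement on all the drawn legs.
\qed
\end{proof}

\begin{corollary}\label{cor:res}
Let $U$ be a reservoir.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every $2$-packing of $G[U]$ with at most $k$ vertices is typical.
\item For every vertex $v$ and every $j\le k$, some typical configuration $A$ with $j$ tokens does not touch $v$. If $v\in N[U]$ and $j<k$, we can choose $A$ so that $A+v$ is equivalent in $G[U+v]$ to a typical configuration of $U$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $j=0$ of \cref{lem:absorb}. For (b), take a $j$-sample from a bundle with at least $M$ legs. With probability at least $1-3\delta$, it represents the typical class, and $v$ neither lies on a sampled leg nor dominates its sites. This gives $A$. For the last assertion, also apply \cref{lem:absorb} to $U+v$ with $P=\{v\}$. Configurations typical in $U$ are typical in $U+v$ by \cref{lem:typical}.
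\qed
\end{proof}

We describe part (b) by saying that the tokens in $U$ can \emph{dodge} $v$, and that a token on $v$ can then \emph{enter} $U$. By reversal, a token can also come out of $U$ onto $v$.

\subsection{Trapped tokens}

\begin{definition}
A configuration $J$ is \emph{trapped} if there is no configuration $S\sim J$ and reservoir $U$ such that $S\cap N[U]$ is nonempty and typical in $U$. A component $W$ of $G-N[J]$ is \emph{sealed} if no configuration equivalent to $J$ touches $W$.
\end{definition}

\begin{lemma}\label{lem:sealed}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $J$ is trapped and does not touch a reservoir $U$, then no configuration equivalent to $J$ touches $U$.
\item If $W$ is a sealed component of $G-N[J]$, then every vertex of $N(W)$ has at least two neighbors in every $S\sim J$. Consequently, in every sequence that starts from a superset of $J$, the number of tokens in $W$ is constant.
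\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that a token first touches $U$ at a vertex $v$. It is then the only token touching the reservoir $U+v$, and a single token is typical.

(b) A vertex $v\in N(W)$ has a neighbor in $J$. A slide changes the number of tokens adjacent to $v$ by at most one. This number is never exactly one, since that token could then slide to $v$. So it is always at least two, and no additional token can ever step on $v$.
\qed
\end{proof}

\begin{lemma}\label{lem:residue}
Every configuration $I$ has a trapped subset $J$ that contains all its trapped subsets. Each component of $G-N[J]$ that meets $I$ is a sealed reservoir. Moreover, $I$ is equivalent to the union of $J$ with a typical configuration of $|W\cap I|$ tokens in each such component $W$.
\end{lemma}

\begin{proof}
Call $J\subseteq I$ \emph{good} if some sequence from $I$ ends with every token of $J$ on its starting vertex, and with the other tokens forming typical configurations in components of $G-N[J]$ that are reservoirs. The set $I$ is good. Let $J$ be a minimal good set, and let $\mathcal W$ be the family of components holding the other tokens.

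Suppose that pairwise non-touching reservoirs hold typical configurations and that no other token touches them. We can \emph{replay} any sequence of these other tokens as follows. When a token is about to step on a vertex $v$ touching a reservoir, all reservoirs dodge $v$. The token then steps on $v$, enters a reservoir, and is dropped from the rest of the sequence.

Assume that $J$ is not trapped, as witnessed by a sequence $\sigma$ from $J$ to $S$ and a reservoir $U$. If $U$ touches a member of $\mathcal W$, use \cref{cor:res}(b) to extend $\sigma$ until some token touches that member. Replay $\sigma$ in the presence of $\mathcal W$. If no token is absorbed, then $U$ touches no member of $\mathcal W$, and we add $U$ with its tokens to $\mathcal W$. In either case, some token of $J$ now lies in a member of $\mathcal W$. Replay $\sigma$ backwards with the remaining tokens. Those that are never absorbed return to their starting vertices, which form a set $J'\subsetneq J$ touching no member of $\mathcal W$. By \cref{lem:typical}, $J'$ is good, a contradiction.

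So $J$ is trapped. By \cref{lem:sealed}, the components of $G-N[J]$ that are reservoirs are sealed and keep their numbers of tokens. They hold $|I\setminus J|$ tokens at the end, so they contain $I\setminus J$.

Finally, let $J''\subseteq I$ with $J''\not\subseteq J$. Restrict the sequence witnessing that $J$ is good to the tokens of $J''$. By \cref{lem:typical}, the result shows that $J''$ is not trapped.
\qed
\end{proof}

We call this set $J$ the \emph{residue} of $I$. Our algorithm will not identify the residue. It will only know a family that contains it, and this is enough.

\begin{lemma}\label{lem:criterion}
For $(I,I')\in\{(I_s,I_t),(I_t,I_s)\}$, let $\mathcal J(I)$ be a family of subsets of $I$ that contains the residue of $I$. Assume that for each $J\in\mathcal J(I)$, all components of $G-N[J]$ meeting $I$ are sealed. Then $I_s\sim I_t$ if and only if, for both choices of $(I,I')$ and all $J\in\mathcal J(I)$,
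\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $J$ is equivalent to a subset of $I'$, and
\item $|W\cap I|=|W\cap I'|$ for each component $W$ of $G-N[J]$ meeting $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is necessary because we may drop tokens, and (ii) is necessary by \cref{lem:sealed}(b).

Conversely, let $J_s$ and $J_t$ be the residues. By (i), $J_s$ is equivalent to a subset of $I_t$. This subset is trapped, so it lies in $J_t$. By symmetry $|J_s|=|J_t|$, and hence $J_s\sim J_t$. By \cref{lem:sealed}(b), each component of $G-N[J_s]$ meeting $I_s$ is also a component of $G-N[J_t]$. By (ii), these components contain all of $I_t\setminus J_t$, with the same counts as $I_s\setminus J_s$. So \cref{lem:residue} gives a configuration $A$ in these components with $I_s\sim J_s\cup A$ and $I_t\sim J_t\cup A$. As the components are sealed, $J_s\cup A\sim J_t\cup A$.
\qed
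\end{proof}

\subsection{Finding bundles}

Let $H$ be a vertex set, and call $N_G(v)\cap H$ the \emph{label} of $v$. A subgraph $G_0$ of $G-H$ is \emph{labeled} if each of its vertices has a label of size one or two, and the two ends of each of its edges have intersecting labels. A \emph{link of type $(L_1,L_2,L_3)$} is a path $u,v_1,\dots,v_j,w$ of $G_0$, with $j\ge1$, such that $u$ has label $L_1$, all $v_i$ have label $L_2$, $w$ has label $L_3$, and $L_1\cap L_2\cap L_3=\emptyset$. Note that this forces $|L_2|=2$.

\begin{lemma}\label{lem:links}
Let $G_0$ be labeled.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $G_0$ has no link, each of its components is dominated by a vertex of $H$.
\item For each type, we can find in polynomial time either $M'$ vertex-disjoint links of this type or fewer than $M'$ vertices meeting all of them.
\item Vertex-disjoint links of one type, with sites $u,v_1,w$, form a bundle.
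\end{enumerate}
\end{lemma}

\begin{proof}
(a) Partition a component into \emph{blocks}, which are maximal connected sets of vertices with the same label. We may assume that there are at least two blocks. The labels of adjacent blocks share exactly one vertex. For a given block, this vertex is the same for all adjacent blocks, since otherwise a link passes through the block. By connectivity, the same vertex lies in all labels.

(b) Apply Menger's theorem between the vertices labeled $L_1$ and those labeled $L_3$, using only edges of $G_0$ with an end labeled $L_2$ and the other end labeled $L_1$, $L_2$, or $L_3$.

(c) The two vertices of $L_2$ give (B2), and neither of them is adjacent to both ends of a link. By (F1), any other vertex is adjacent to $v_1$ in fewer than $q$ links.
\qed
\end{proof}

\begin{lemma}\label{lem:find}
Let $U$ be a vertex set, and let $K$ be a set of at most two vertices that each dominate $U$. In polynomial time we can find one of the following.
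\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A bundle of $G-K$ in $U$ with at least $M$ legs. If $K\ne\emptyset$, all vertices of its legs are sites.
\item Small sets $Z\subseteq U$ and $H\subseteq N[U]\setminus K$ such that each component of $G[U\setminus Z]$ is dominated by a vertex of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Greedily choose disjoint legs, each a vertex or an edge of $G[U]$, with all vertices as sites. Call a vertex outside $K$ \emph{saturated} once it dominates three chosen legs, and never choose a leg dominated by a saturated vertex. If we obtain $M$ legs, we have (a).

Otherwise, let $H$ be the set of saturated vertices. Let $Z$ consist of the chosen vertices, the set $H\cap U$, and the vertices of $U$ with three or more neighbors in $H\cup K$. Both sets are small by (F2). Every vertex and every edge of $G[U\setminus Z]$ is dominated by a vertex of $H$, so this graph is labeled. If $K\neq\emptyset$, all labels have size one and there are no links. If $K=\emptyset$, apply \cref{lem:links}(b) to each type. We obtain either a bundle or a small set meeting all links, which we add to $Z$. Then \cref{lem:links}(a) gives (b).
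\qed
\end{proof}

\subsection{Confining the trapped tokens}\label{sec:confine}

Let $(I,I')$ be $(I_s,I_t)$ or $(I_t,I_s)$. We construct a small set $Y$ and a subgraph $G'$ in which the residue of $I$ moves exactly as it does in $G$.

\paragraph*{Components and their boundaries.}
Put $\ell(v)=N[v]\cap I$. By (F2), $\ell$ takes a small number of values. For each nonempty value $L$, let $V_L=\{v:\ell(v)=L\}$. Let $V_L^+$ be the union of $V_L$ with the components of $G-N[I]$ that touch it, and let
\[
T_{L,L'}=N[V_L^+]\cap V_{L'} .
\]
For $J\subseteq I$, let $W_J$ be the union of the components of $G-N[J]$ that meet $I$. If $L\cap J=\emptyset$, then $V_L^+$ lies in one such component, since any $x\in L$ touches all of $V_L$. Hence these components are obtained by taking the sets $V_L^+$ with $L\cap J=\emptyset$ and merging two of them whenever $T_{L,L'}\neq\emptyset$. Moreover,
\begin{equation}\label{eq:wall}
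N(W_J)=\bigcup\{T_{L,L'} : L\cap J=\emptyset,\ L'\cap J\ne\emptyset\}.
\end{equation}

\begin{lemma}\label{lem:rep}
For every vertex set $T$ we can compute in polynomial time a small subset $T^*$ with the following property. If a set of at most $k$ vertices fails to touch some vertex of $T$, then it fails to touch some vertex of $T^*$.
\end{lemma}

\begin{proof}
Suppose that $|T|\ge q(2k)^3$. Start with $T'=T$ and $K=\emptyset$. While some vertex outside $K$ is adjacent to at least $|T'|/(2k)$ vertices of $T'$, add it to $K$ and restrict $T'$ to its neighbors. By (F1) this happens at most twice, so $|T'|\ge6k$ at the end. Let $v\in T'$. A set of at most $k$ vertices not touching $v$ avoids $K$, so it touches at most $|T'|/2+k\le|T'|-2$ vertices of $T'$. We may therefore delete $v$ from $T$ and repeat.
\qed
\end{proof}

\paragraph*{Homes.}
Initially, $Y$ consists of $I\cup I'$, all sets $T^*_{L,L'}$, and all vertices with three or more neighbors in $I$. Call a vertex \emph{double} if it has exactly two neighbors in $I$. Consider the graph induced by the vertices with at most one neighbor in $I$. Its components that meet $I$ are the \emph{homes}, and the other components form the \emph{far part}.

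Apply \cref{lem:find} with $K=\emptyset$ to each home. Call the home \emph{open} if we get a bundle. Otherwise, add $Z$ and $H$ to $Y$. Let $H_0$ be the union of $I$ and these sets $H$. Add to $Y$ all vertices with three or more neighbors in $H_0$.

\paragraph*{Gates.}
A \emph{gate} consists of a set $\tau\subseteq Y$, a set of edges, and a bundle with $M'$ legs disjoint from $\tau$, with the following properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item For each edge $uu'$ of the gate, $\tau\subseteq N(u)\cup N(u')$, and one of its ends $v$ satisfies $\emptyset\ne\ell(v)\subseteq\tau$.
\item Each $y\in\tau$ has a neighbor on every leg. These neighbors can be chosen so that no vertex outside $\tau$ is adjacent to more than $q$ of them.
\item Any two vertices outside $\tau$ have common neighbors on at most $3q$ legs.
\end{enumerate}

\begin{lemma}\label{lem:gate}
If a trapped configuration $J$ meets the set $\tau$ of a gate, then every configuration equivalent to $J$ has at least two tokens on $\tau$.
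\end{lemma}

\begin{proof}
Otherwise, some $S^-\sim J$ has exactly one token on $\tau$, say on $y$. By (G2), this token can slide onto a leg. The resulting configuration $S$ avoids $\tau$. Discard the legs that contain a vertex of $S$ or a vertex with two neighbors in $S$. By (G3), at least $(k+1)M$ legs remain.

If $S$ does not touch $M$ of these legs, then they form a reservoir together with $y$. The token on $y$ is the only token of $S^-$ touching this reservoir, a contradiction. Otherwise, some $h\in S$ touches at least $M$ of the remaining legs. Let $U$ consist of these legs and all vertices of $S$ that touch them. Then $U$ is a reservoir, and $S\cap N[U]$ is a nonempty $2$-packing of $G[U]$. By \cref{cor:res}(a), this again contradicts that $J$ is trapped.
\qed
\end{proof}

We now enlarge $Y$ in three steps. The first two create gates.

\paragraph*{Step 1: crossings.}
A \emph{crossing} is an edge $uu'$ where $u$ is double and $u'$ has no neighbor in $\ell(u)$. For each pair $L\subseteq I$ we run the following procedure, starting with $L'=\emptyset$.

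Consider the crossings $uu'$ with $u,u'\notin Y$, $\ell(u)=L$, and $L'\subseteq N(u')$. Greedily choose disjoint ones. Call a vertex outside $L'$ saturated once it is adjacent to $q$ chosen second ends $u'$, and never choose a crossing whose second end has a saturated neighbor. If we obtain $M'$ edges, create a gate with $\tau=L\cup L'$ that contains all crossings under consideration. Its legs are the chosen edges, with both ends as sites. Otherwise, add the chosen ends and the saturated vertices to $Y$, and recurse on $L'+h$ for each saturated vertex $h$.

By (F1), no vertex becomes saturated when $|L'|=2$. So by (F2) there is a small number of calls, and $Y$ remains small. At the end, every crossing with both ends outside $Y$ belongs to a gate. In each gate, a vertex outside $L$ is adjacent to fewer than $q$ chosen first ends, a vertex outside $L'$ is adjacent to at most $q$ chosen second ends, and a vertex of $L$ is adjacent to no second end. This gives (B1) and (G1)--(G3).

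\paragraph*{Step 2: links.}
Let $G_0$ be the graph on the vertices outside $Y$ that are double or lie in a non-open home, with all edges between them that belong to no gate. It is labeled with respect to $H_0$. Indeed, an edge inside a home is dominated by a vertex of $H_0$, and an edge at a double vertex is not a crossing.

Apply \cref{lem:links}(b) to each type $(L_1,L_2,L_3)$. If we get a set meeting all links of this type, add it to $Y$. Otherwise we have $M'$ disjoint links. Each of them contains a double vertex, since a path of $G_0$ inside a home is dominated by a vertex of $H_0$. Reversing the type if necessary, we may thus assume that $L_1$ or $L_2$ is a pair of vertices of $I$. Create a gate with $\tau=L_1\cup L_2$, with the links as legs, and with all edges of $G_0$ between the labels $L_1$ and $L_2$.

Property (G1) is clear. For (G2), each $y\in\tau$ lies in a label $L_1$ or $L_2$ of size two. We choose the corresponding site $u$ or $v_1$ and use (F1). For (G3), note that $|\tau|\le3$ and that every vertex of a leg has a neighbor in $\tau$, and use (F1) again.

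\paragraph*{Step 3: the far part.}
Let $Y^0$ be the current set $Y$. Delete $Y^0$ from the far part, and let $\mathcal D$ be the family of resulting components. For $w\in Y^0$, let $U_w$ be the union of the members of $\mathcal D$ adjacent to $w$. As long as \cref{lem:find}, with $K=\emptyset$, returns sets $Z$ and $H$ for some nonempty $U_w$, add these sets to $Y$ and remove the components of $U_w$ from $\mathcal D$. This happens at most once for each $w$.

At the end, let $R$ be the union of the remaining members of $\mathcal D$. The vertices of $N(R)\cap Y^0$ are the \emph{sinks}. For every sink $w$, the set $U_w+w$ is a reservoir. Every other vertex of $N(R)$ is double, so its edges to $R$ are crossings and belong to gates.

\paragraph*{The graph $G'$.}
Obtain $G'$ from $G$ by deleting the vertices outside $Y$ that lie in $R$ or in an open home, and the gate edges with both ends outside $Y$. The set $Y$ is small, and
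\begin{equation}\label{eq:dom}
\text{every component of $G'-Y$ is dominated in $G'$ by a vertex of $Y$.}
\end{equation}
To see this, note that no edge of $G'-Y$ joins the far part to the rest. Step~3 dominates the components in the far part. The rest is a subgraph of $G_0$ without links, so \cref{lem:links}(a) applies to it.

\begin{definition}
A set $J\subseteq I$ is \emph{tame} if it avoids the open homes and every configuration reachable from $J$ in $G'$
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item contains no sink,
\item has at least two tokens on the set $\tau$ of every gate with $\tau\cap J\neq\emptyset$, and
\item contains no vertex of a set $T^*_{L,L'}$ with $L\cap J=\emptyset$ and $L'\cap J\ne\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
The residue of $I$ is tame. If $J$ is tame, then the same configurations are reachable from $J$ in $G$ and in $G'$, and none of them touches $W_J$.
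\end{lemma}

\begin{proof}
Let $J\subseteq I$ avoid the open homes, so that these lie in $W_J$. Let $S$ be a configuration of $G$ that satisfies (T2) and does not touch $W_J$. We make two observations.

\smallskip\noindent
(1) \emph{If one end of a gate edge is in $S$, then no token can slide to the other end, in $G$ or in $G'$.} Otherwise, (G1) shows that only the moving token can be on $\tau$. Then $\tau\cap J=\emptyset$ by (T2). By (G1) again, one end lies in $W_J$, so the occupied end touches $W_J$, a contradiction.

\smallskip\noindent
(2) \emph{If moreover $S\subseteq V(G')$ and $S$ satisfies (T1), then $S$ allows the same slides in $G$ and in $G'$.} By (1), the deleted edges neither carry nor block a slide. A token can enter $R$ only from a sink or along a gate edge. It cannot enter an open home, as it does not touch $W_J$.

\smallskip
Let $J$ be the residue. A nonempty intersection of $J$ with an open home is a $2$-packing of that home, and no other vertex of $J$ touches the home. So $J$ avoids the open homes by \cref{cor:res}(a). By \cref{lem:residue}, no configuration $S\sim J$ touches $W_J$, which gives (T3). \Cref{lem:gate} gives (T2). Suppose that some token eventually touches $R$, and let $w\in N(R)$ be the first vertex where this happens. If $w$ is a sink, this token is the only one touching the reservoir $U_w+w$, although $J$ is trapped. Otherwise the token can slide from $w$ into $R$ along a gate edge, contrary to (1). So (T1) holds as well. By (2) and induction, the same configurations are reachable in $G'$, and $J$ is tame.

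Now let $J$ be tame. Let $\mathcal S$ be the set of configurations reachable from $J$ in $G$ by sequences that never touch $W_J$. By (2) and induction, each of them is reachable in $G'$ and allows the same slides in both graphs. It remains to show that no slide leaves $\mathcal S$.

Suppose that a token can slide from $S\in\mathcal S$ to $v\in N(W_J)$. By~\eqref{eq:wall}, $v$ lies in some $T_{L,L'}$ as in (T3). The other tokens do not touch $v$, so they do not touch some $v^*\in T^*_{L,L'}$. Thus $S$ has at most one token in $N[v^*]$, whereas $J$ has at least one. Hence some member of $\mathcal S$ has exactly one token in $N[v^*]$. This token is on $v^*$ or can slide there, contradicting (T3).
\qed
\end{proof}

\subsection{Replacing the dominated components}

A \emph{board} is a $K_{3,q}$-free graph together with a set of \emph{black holes}. Each hole has a set of vertices called its \emph{core}, and a set of \emph{doors}. A door is a pair $(a,O)$, where $a$ is a vertex and $O$ is a set of at most one vertex. A configuration consists of an independent set and a number of tokens in each hole, at most $k$ in total, such that no token is on the core of a nonempty hole. A move is a slide, or the transfer of a token between $a$ and a hole with a door $(a,O)$ while no other token is on $O$. Every move must result in a configuration.

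Two boards are \emph{$Y$-equivalent} if, starting from any configuration $J\subseteq Y$, they give the same answers to the following questions.
\begin{itemize}
\item Is a given configuration $J'\subseteq Y$ reachable?
\item Can a token reach a given vertex of $Y$?
\item Is a configuration with at most one token on a given subset of $Y$ reachable?
\end{itemize}

Let $\Gamma$ be a board and let $K$ be a set of one or two of its vertices. Let $Q$ be a vertex set dominated by each vertex of $K$ and disjoint from $Y$ and from all cores and doors. Call the vertices outside $Q\cup K$ \emph{outer}. Let $\CC_1\cup\CC_2$ be a family of pairwise non-touching connected subsets of $Q$, called \emph{rooms}. The \emph{doors of a room} $C$ are the pairs $(a,O)$ such that, for some $u\in C$, we have $a\in N(u)\setminus C$ and $O$ is the set of outer neighbors of $u$. We assume the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
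\item Each vertex of a room has at most one outer neighbor, and such a neighbor has at least $M'$ neighbors in $Q$.
\item Each room in $\CC_1$ contains a bundle of $\Gamma-K$ with at least $M$ legs, all of whose vertices are sites. In particular, it is a reservoir of $\Gamma-K$.
\item No room in $\CC_2$ is dominated by a vertex outside $K$. Any two doors of such a room, equal or not, occur together in at least $3k+q$ rooms of $\CC_2$.
\end{enumerate}
Obtain $\Gamma'$ from $\Gamma$ by deleting all rooms and adding new holes with core $K$. For each room in $\CC_1$, add a hole with the doors of that room. For each pair of doors that occur together in a room of $\CC_2$, add a hole with just these doors.

\begin{lemma}\label{lem:contract}
The boards $\Gamma$ and $\Gamma'$ are $Y$-equivalent.
\end{lemma}

\begin{proof}
Take a sequence in $\Gamma$, and replace each stay of a token in a room by a stay in the corresponding hole. For a room in $\CC_2$, use the hole given by the doors through which the token enters and leaves, or its entry door twice if it never leaves. This gives a sequence in $\Gamma'$ with the same tokens outside the rooms.

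For the converse, let $B$ be the set of vertices outside $K$ and outside the rooms that have a neighbor in a room. We define the \emph{realizations} in $\Gamma$ of a configuration $S$ of $\Gamma'$. If $S$ meets $K$, then the new holes are empty and $S$ is its own realization. Otherwise, a realization is obtained as follows.
\begin{itemize}
\item Each token in a new hole is put in the corresponding room of $\CC_1$, or in a room of $\CC_2$ that has the doors of this hole.
\item Each token on a vertex $b\in B$ is \emph{hidden} in a room adjacent to $b$.
\item All other tokens stay where they are.
\end{itemize}
We require that each room in $\CC_1$ holds a typical configuration and that each room in $\CC_2$ holds at most one token.

In such a realization, all rooms can dodge any $b\in B$, by \cref{cor:res}(b) and (C3). So a token hidden for $b$ can come out onto $b$. It can then enter any adjacent room of $\CC_1$, or any adjacent empty room of $\CC_2$. By (C3), there are enough empty rooms to move the hidden tokens out of each other's way. Therefore:

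\smallskip\noindent
(1) \emph{Two realizations of $S$ that put the tokens of the new holes in the same rooms are equivalent.}

\smallskip\noindent
The main point of the proof is the following statement.

\smallskip\noindent
(2) \emph{Suppose that a configuration of $\Gamma$ has no token on $K$ and at most one token in $Q$. Then all its tokens on $B$ can be hidden, and the rooms arranged as in a realization, with no other token changing its room or its position outside the rooms.}

\smallskip\noindent
Let $u$ be the position of the token in $Q$, if there is one. We prove (2) in three stages.

\emph{First stage.} Suppose that $u$ touches a room $D\in\CC_1$. Let $w_1,\dots,w_r$ be the occupied outer vertices adjacent to $D$, and let $A_i$ be the set of neighbors of $w_i$ in $Q$ that touch no other token. By (C1) and (F1), $|A_i|\ge2M$, and every vertex of $Q$ has fewer than $q$ neighbors in $A_i$. Let $U$ be the component containing $D$ of the graph induced by $D+u$ and all the $A_i$. Shrink each $A_i$ to $M$ vertices that lie all inside $U$ or all outside $U$. In the first case, these vertices form a bundle of the graph induced by $U$. In the second case, they do not touch $U$.

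Draw $a_i\in A_i$ independently and uniformly. With positive probability the $a_i$ are pairwise non-touching and, by \cref{lem:absorb} with $P=\{u\}$, those inside $U$ form a typical configuration of $U$ together with $u$. Slide each $w_i$ to $a_i$. No token outside $U$ now touches $U$, so we can move the tokens in $U$ to a typical configuration of $D$. Then let the tokens on the other $a_i$ return to $w_i$ and enter $D$, one at a time.

\emph{Second stage.} Treat the other rooms $D\in\CC_1$ one after another. The tokens still adjacent to $D$ are on a set $P$ of outer vertices, none of which is adjacent to a room treated earlier. By (C1), $P$ is a $2$-packing of the graph induced by $D\cup P$. By \cref{cor:res}(a), these tokens can be moved to a typical configuration of $D$.

\emph{Third stage.} Each outer token still on $B$ is adjacent to at least $3k+q$ rooms of $\CC_2$. By (F1), it has a neighbor in an empty one that is not adjacent to $u$. By (C1), it can slide there. Finally, if there is still a token on $u$ and $u\in B$, it enters an empty adjacent room of $\CC_2$. This proves (2).

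\smallskip
Now consider a move of $\Gamma'$ that takes a token from $p$ to $p'$ and turns $S$ into $S'$. We show that every realization of $S$ is equivalent to a realization of $S'$. If both $S$ and $S'$ meet $K$, the move is also a move of $\Gamma$.

Suppose that only $S$ meets $K$. Then $p\in K$, and $S$ has no token in $Q$ or in a new hole. If $p'$ is a new hole, entered through a door $(p,O)$, choose any room that may realize it. Slide the token to a neighbor of $p$ in that room whose set of outer neighbors is $O$. If $p'$ is not a new hole, make the same move in $\Gamma$. In both cases, finish with (2). If only $S'$ meets $K$, reverse this argument and use (1).

Suppose that neither meets $K$. There are three cases.
\begin{itemize}
\item If $p$ is a new hole, then $p'\in B$ and the token already lies in a room adjacent to $p'$. There is nothing to do.
\item If $p,p'\in B$ and some room is adjacent to both, bring the token out onto $p$ and hide it in such a room. By (C3) we can choose an empty one if the room is in $\CC_2$. If no room is adjacent to both, the rooms can dodge $p$ and $p'$ simultaneously. We then bring the token out, slide it to $p'$, and hide it.
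\item In all other cases, bring the token out if $p\in B$. If $p'$ is a new hole, let the token enter a suitable room. Otherwise make the move, dodging beforehand and hiding the token afterwards if $p'\in B$.
\end{itemize}

By (1) and (2), a configuration contained in $Y$ is equivalent to each of its realizations. The occupied vertices of $Y$ in a realization of $S$ are occupied in $S$, and any one hidden token can be brought out. So all three questions have the same answers on both boards.
\qed
\end{proof}

\begin{lemma}\label{lem:board}
From $G'$ and $Y$ we can compute in polynomial time a board that is $Y$-equivalent to $G'$ and has a small number of vertices and holes.
\end{lemma}

\begin{proof}
We perform two rounds, $i=1,2$. Before round $i$ we have a board with a small number of holes, and a small set $Y_i\supseteq Y$ containing all cores and doors. Every component left after deleting $Y_i$ is dominated by $i$ vertices of $Y_i$. For $i=1$ this holds with $Y_1=Y$, by~\eqref{eq:dom}.

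Assign each component to a set $K$ of $i$ such vertices, and treat the sets $K$ one after another. Let $Q$ be the union of the components assigned to $K$. Its outer neighbors lie in $Y_i$. Let $R_K$ consist of the vertices of $Q$ that have two outer neighbors, or an outer neighbor with fewer than $M'$ neighbors in $Q$. This set is small by (F2).

Consider the components of $Q\setminus R_K$. Their neighbors lie in $Y_i\cup R_K$, so the number of possible doors is small. Set aside the components dominated by a vertex outside $K$. From the other components, repeatedly remove those having a pair of doors that occurs in fewer than $3k+q$ of the remaining ones. The components that remain form $\CC_2$.

Each pair of doors causes at most one removal step, so the number of removed components is small. Apply \cref{lem:find} to each of them, and let $\CC_1$ consist of those for which it returns a bundle. Now apply \cref{lem:contract}.

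Let $Y_{i+1}$ be the union of $Y_i$, the sets $R_K$, and the sets $Z$ and $H$ returned by \cref{lem:find}. Every component left after deleting $Y_{i+1}$ is dominated by the vertices of its set $K$ and by one more vertex of $Y_{i+1}$. This establishes the invariant for $i+1$. After the second round, every vertex outside $Y_3$ has three neighbors in $Y_3$. So the number of vertices is small by (F2).
\qed
\end{proof}

\section{The algorithm}\label{sec:algo}

\subsection{Outline}
For each of the two choices of $(I,I')$, we compute a \emph{summary} as follows.
\begin{enumerate}
\item Compute the sets $T_{L,L'}$ and $T^*_{L,L'}$. Record which $T_{L,L'}$ are nonempty, and which sets $V_L^+$ contain each vertex of $I\cup I'$.
\item Compute $Y$ and $G'$ as in \cref{sec:confine}. Record the sets $I$, $I'$, and $T^*_{L,L'}$, the sinks, the sets $\tau$ of all gates, and the vertices of $I$ in open homes.
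\item Compute and record the board of \cref{lem:board}.
\end{enumerate}
To decide the instance from the two summaries, we go through all $J\subseteq I$. We test on the board whether $J$ is tame. If it is, we test condition (i) of \cref{lem:criterion} on the board, and condition (ii) with the data from step~1. We accept if no tame set violates either condition.

\subsection{Analysis}

\paragraph*{Correctness.}
Conditions (T1)--(T3) are questions of the kinds preserved by $Y$-equivalence, so the board determines which sets are tame. By \cref{lem:tame}, the tame sets form a family $\mathcal J(I)$ as required in \cref{lem:criterion}, and condition (i) has the same answer in $G$, in $G'$, and on the board. The data from step~1 determine how the components of $G-N[J]$ that meet $I$ intersect $I\cup I'$. Correctness now follows from \cref{lem:criterion}.

\paragraph*{Complexity.}
The summaries are computed in polynomial time and have small size. Each board has $2^{O(k\log k)}$ configurations, so all tests take time $2^{O(k\log k)}$. By Savitch's theorem, they can also be run in space polynomial in the size of the summaries. We have thus compressed the instance into a fixed language in \PPSPACE.

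\paragraph*{Returning to a graph.}
\TS\ is \PPSPACE-hard when $I_s$ and $I_t$ are maximum independent sets~\cite{Wrochna}. For such instances, subdividing every edge twice and adding one token on each subdivided edge preserves the answer~\cite[Theorem~5]{BBM}. The resulting graph is $2$-degenerate and has girth at least nine. Applying these polynomial-time reductions to the pair of summaries gives the kernel.

\begin{theorem}\label{thm:kernel}
There is a constant $d$ such that the following holds for every fixed $q\ge3$. An instance of \TS\ on an $n$-vertex $K_{3,q}$-free graph can be reduced in polynomial time to an equivalent instance with $O(k^d)$ vertices whose graph is $2$-degenerate and has girth at least five. The instance can be solved in time $2^{O(k\log k)}+n^{O(1)}$. In particular, \TS\ admits a polynomial kernel on graphs of girth five or more.
\end{theorem}

\section{The lower bound}

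We use the cross-composition theorem of Bodlaender, Jansen, and Kratsch~\cite{BJK} in the following form. Suppose that, given $2^d$ formulas in $3$-CNF, each with $n$ variables and $m$ clauses, we can build in polynomial time an instance of a parameterized problem that is positive if and only if some formula is satisfiable. If its parameter is polynomial in $n+m+d$, then the problem has no polynomial compression unless $\collapse$. In this section, $m$ is the number of clauses.

In our construction, some tokens select a formula and an assignment. A stack of other tokens can then be stored in a maze only if the assignment satisfies the formula. A single vertex $z$ prevents the selection from changing while the stack is being stored.

\subsection{The construction}
Let the formulas be $\varphi_\omega$ for $\omega\in\{0,1\}^d$, on the variables $x_1,\dots,x_n$. Further variables $x_{n+1},\dots,x_{n+d}$ will encode $\omega$. Put $b=7(d+1+4m)+2$, and create a vertex $z$.

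\paragraph*{Switches.}
For $0\le i\le n+d$, the \emph{switch} $A_i$ consists of a $4$-cycle with bipartition $\{y_i,y_i'\}$, $\{\bar y_i,\bar y_i'\}$, a triangle $f_i,h_i,w_i$, and the edges $w_iy_i$ and $w_i\bar y_i$. We join $h_i$ to $z$. A switch holds at most three tokens. If it holds three, they occupy one side of the cycle and one of $f_i,h_i$. We then call $x_i$ true if this side is $\{y_i,y_i'\}$, and false otherwise.

\paragraph*{The maze.}
Take a complete binary tree of depth $d$ with root $r$. Label the two children of each node at depth $j-1$ with the literals $x_{n+j}$ and $\neg x_{n+j}$. The leaves then correspond to the strings $\omega$.

At the leaf $c_0$ of $\omega$, add vertices $c_1,\dots,c_m$. For each literal of the $j$th clause of $\varphi_\omega$, add a vertex labeled with this literal and adjacent to $c_{j-1}$ and $c_j$. Attach to $c_m$ a path of $b+2$ new vertices, called the \emph{tail}. Finally, subdivide every edge once. The resulting graph is the \emph{maze}.

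Join every vertex of the maze to $z$. Join the vertices labeled $x_i$ to $\bar y_i$ and $\bar y_i'$, and those labeled $\neg x_i$ to $y_i$ and $y_i'$. Join $r$ to $y_0$ and $y_0'$. Thus, when its switch holds three tokens, a labeled vertex is blocked exactly if its literal is false.

\paragraph*{The stack and the flag.}
Add a path $s_1,\dots,s_{2b}$, called the \emph{stack}, and the edge $s_1y_0'$. Add a path $g_0,g_1,g_2$, and join $g_1$ to every vertex of the stack. Let
\[
I_s=\{y_i,y_i',f_i:0\le i\le n+d\}\cup\{s_2,s_4,\dots,s_{2b}\}\cup\{g_0\},
\]
and let $I_t$ be the same set with $g_2$ in place of $g_0$. Then $k=3(n+d+1)+b+1$.

The graph is $3$-degenerate. Delete first the subdivision vertices, then the rest of the maze, and then the stack. Each of these vertices has degree at most three when it is deleted, and the remaining graph is $2$-degenerate.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
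If some $\varphi_\omega$ is satisfiable, then $I_s\sim I_t$.
\end{lemma}

\begin{proof}
We can turn $x_i$ from true to false by the slides
\[
f_i\to h_i\to z,\quad y_i\to w_i\to f_i,\quad y_i'\to\bar y_i',\quad f_i\to w_i\to\bar y_i,\quad z\to h_i\to f_i .
\]
In this way, set the switches $A_i$ with $i\ge1$ to encode $\omega$ and a satisfying assignment of $\varphi_\omega$. The maze now has an unblocked path from $r$ to the tail of $\omega$, apart from the tokens of $A_0$ next to $r$.

Move the token on $f_0$ through $h_0$ and $z$ to the end of that tail, and slide $y_0\to w_0\to f_0$. Next, move the token on $y_0'$ through $r$ into the tail. Move the $b$ tokens of the stack there as well, one by one, through $y_0'$ and $r$. The subdivided tail has room for all $b+2$ tokens. Now slide $g_0\to g_1\to g_2$ and undo all earlier moves.
\qed
\end{proof}

\begin{lemma}\label{lem:no}
If $I_s\sim I_t$, then some $\varphi_\omega$ is satisfiable.
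\end{lemma}

\begin{proof}
Stop the sequence just before $g_1$ is first occupied. Until then $g_0$ is occupied, and at that moment the stack is empty.

Let $A$ be the union of the switches $A_i$ with $i\ge1$, and let $B$ be the union of $A_0$ and the stack. They hold at most $3(n+d)$ and $b+3$ tokens, respectively. Call such a part \emph{full} if it attains its bound. Both are full initially, so the number of tokens missing from $A$ and $B$ always equals the number of tokens on $z$ or in the maze. In particular, exactly one token is missing whenever $z$ is occupied. So $z$ is unoccupied when we stop.

Consider the longest final interval of the sequence during which $z$ is unoccupied. At its start the maze holds at most one token, so $A$ or $B$ is full. A full part stays full throughout the interval. Indeed, a maze vertex adjacent to one token of a switch with three tokens is adjacent to two of them, so no token can leave for the maze. Since $B$ is not full at the end, $A$ is full throughout. Its tokens on the $4$-cycles cannot move, so they define a fixed string $\omega$ and a fixed assignment.

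Suppose that this assignment does not satisfy $\varphi_\omega$. Delete the vertices with false labels from the maze, and let $C$ be the component of $r$. It contains at most $d+1+4m$ vertices other than subdivision vertices, and each of these has at most six neighbors in the maze. Hence $|C|\le b-2$.

During the interval, tokens enter the maze only at $r$, and they then stay in $C$ until they leave it. So the maze never holds more than $|C|+1\le b-1$ tokens. But at least $b$ tokens are missing from $B$ at the end, a contradiction.
\qed
\end{proof}

\Cref{lem:yes,lem:no} complete the cross-composition.

\begin{theorem}\label{thm:lower}
Unless $\collapse$, \TS\ parameterized by $k$ admits no polynomial compression on $3$-degenerate graphs.
\end{theorem}

Every $3$-degenerate graph is $K_{4,4}$-free, and every $2$-degenerate graph is $K_{3,3}$-free. So \cref{thm:kernel,thm:lower} give the classification.

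\begin{corollary}
Assume that $\textsf{NP}\not\subseteq\textsf{coNP}/\textsf{poly}$. For $2\le p\le q$, \TS\ admits a polynomial kernel on $K_{p,q}$-free graphs if and only if $p\le3$. For $d\ge2$, it admits a polynomial kernel on $d$-degenerate graphs if and only if $d=2$.
\end{corollary}

\end{document}
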